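\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[First moment law of large numbers in Alexandrov spaces]
{Discrete-time gradient flows and a first moment law of large numbers
in Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alexandrov space, convex function, proximal point algorithm,
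law of large numbers, ergodic theorem}

\begin{abstract}
We prove a law of large numbers for discrete-time gradient flows of random
strongly convex functions under a first moment condition. On Hadamard spaces
and CAT$(\kappa)$-spaces of small diameter, the functions need only be lower
semi-continuous and may take the value $+\infty$, with no constraint
qualification. For functions that are Lipschitz on bounded sets, the curvature
may be bounded above or below, with no restriction on dimension, boundary or
diameter. For non-increasing steps of order $1/k$, the sample may be any
stationary ergodic sequence. For independent samples, we determine exactly
which step sizes guarantee almost sure convergence under a $p$-th moment
condition. These results extend the law of large numbers of Ohta and P\'alfia,
and they yield the $L^1$ pointwise ergodic theorem for inductive means.
\end{abstract}

\maketitle

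\section{Introduction}

This paper is concerned with discrete-time gradient flows driven by random
convex functions on a metric space $(X,d)$ whose curvature is bounded above or
below in the sense of Alexandrov. Given convex functions $f_\xi$ on $X$, random
variables $\xi_k$ with a common law $\mu$, and step sizes $\lambda_k\to0$ with
$\sum_k\lambda_k=\infty$, one runs the iteration
\begin{equation}\label{eq:iter}
S_{k+1}:=J_{\lambda_k}^{f_{\xi_k}}(S_k),\qquad k\ge0,
\end{equation}
in order to find the minimizer $x_*$ of $g(x):=\int f_\xi(x)\,d\mu(\xi)$.
The model for the descent step is the \emph{Moreau--Yosida resolvent}
\begin{equation}\label{eq:prox}
J_\lambda^{\varphi}(x):=\argmin_{z\in X}
\Big\{\varphi(z)+\frac1{2\lambda}d(x,z)^2\Big\}.
\end{equation}
For squared distance functions and harmonic steps, $S_k$ is the
\emph{inductive mean} of the sample. Its convergence in Hadamard spaces is
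Sturm's law of large numbers \cite{St}.

Ohta and P\'alfia \cite[Theorem~6.7]{OP1} passed from squared distances to
general functions. Their samples are independent, and all the functions share
a modulus of strong convexity and a Lipschitz constant. Under an upper
curvature bound $\kappa$ they use \eqref{eq:prox}, on a set of diameter less
than $\pi/(2\sqrt\kappa)$ if $\kappa>0$. Under a lower bound they use a
gradient exponential step in a finite dimensional space without boundary, and
they assume that the iterates are measurable and remain in the domain.

Later work has concentrated on Hadamard spaces. Ba\v{c}\'ak \cite{Ba} replaced
the Lipschitz bound by a growth condition with a square integrable coefficient,
for locally compact spaces and $\sum_k\lambda_k^2<\infty$. Pischke \cite{Pi2}
proved weak convergence without local compactness, and Pischke and Powell
\cite{PP} obtained strong convergence with rates under regularity assumptions
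that include strong convexity. Functions with infinite values have been treated
in Hilbert spaces, and in Hadamard spaces with flat tangent cones, when the
subgradients at $x_*$ have a square integrable selection of mean zero
\cite{Bi,Pi1} or the constraints are regular \cite{PN}. These results use
independence and second moments. For inductive means of independent samples a
first moment is enough, by Yokota \cite{Yo}. In contrast, Pischke \cite{Pi3}
recently gave strongly convex functions with integrable Lipschitz constants for
which \eqref{eq:iter} does not converge almost surely. He also asked whether
inductive means satisfy the $L^1$ version of Birkhoff's ergodic theorem, which
is known for Kronecker systems \cite{AGS}.

Our main result, Theorem~\ref{T:main}, requires that the $f_\xi$ be convex, and
strongly convex with positive probability. It makes no continuity assumption in
Hadamard spaces or in CAT$(\kappa)$-spaces of small diameter, so that random
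constraints are allowed. The only moment involved is that of
\begin{equation}\label{eq:alpha}
\alpha(\xi):=\sup_{x\in X}\frac{f_\xi(x_*)-f_\xi(x)}{1+d(x,x_*)}.
\end{equation}
This quantity is at most the Lipschitz constant of $f_\xi$, and it is
integrable under the usual hypotheses that make $g$ well defined
(Definition~\ref{D:random}). For non-increasing steps, we prove that
$S_k\to x_*$ almost surely in the following cases:
\[
\begin{array}{lll}
(\xi_k)\text{ stationary ergodic},\quad&\alpha\in L^1,\quad&\lambda_k=O(1/k);\\
(\xi_k)\text{ independent},&\alpha\in L^p,&\lambda_k=O(k^{-1/p});\\
(\xi_k)\text{ independent},&\alpha\in L^\infty,&\lambda_k=o(1/\log k).
\end{array}
\]
None of the three conditions on the steps can be weakened
(Proposition~\ref{P:sharp}). For independent samples we also treat
non-monotone steps, and we prove convergence in probability with no additional
condition at all. Thus the failure found in \cite{Pi3} cannot occur for steps
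of order $1/k$. The first case answers the question on inductive means
(Corollary~\ref{C:mean}). The necessity of the last condition shows that the
almost sure assertion of \cite[Theorem~6.7]{OP1} needs an extra hypothesis on
the steps (Remark~\ref{R:correct}).

The same conclusions hold in every complete separable Alexandrov space with an
upper or lower curvature bound, if each $f_\xi$ is Lipschitz on bounded sets
and $J_\lambda^{\varphi}$ is the time-$\lambda$ map of the gradient flow. No
integrability of these Lipschitz constants is needed. The gradient exponential
step of \cite{OP1} is covered as well, with the Lipschitz constant in place of
$\alpha$.

The proofs in \cite{OP1,Ba} replace $f_{\xi_k}(S_{k+1})$ by $f_{\xi_k}(S_k)$
and take a conditional expectation. The first operation needs continuity and
the second needs independence. Without compactness, we cannot substitute a
uniform ergodic theorem for them. We show instead that
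\[
\frac1n\,\E\Big[\inf_{x\in C}\sum_{i<n}f_{\xi_i}(x)\Big]\longrightarrow g(x_*)
\]
for bounded closed convex sets $C\ni x_*$ (Proposition~\ref{P:min}), and that
the infimum is stable when the summands are evaluated at nearby points rather
than at a single point (Proposition~\ref{P:block}). The first of these facts
uses no curvature bound. We then sum the one-step inequality over time windows
of unit length, in the manner of Kushner and Clark \cite{KC}. The conditions on
the steps have well known linear counterparts \cite{JOP,Be}; see also
\cite{NM} for Euclidean stochastic approximation with $p$-th moments and
$\sum_k\lambda_k^p<\infty$.

We do not obtain rates. We also do not treat merely convex functions as in
\cite{Ba,Pi2,PP} (see Remark~\ref{R:hundal}), or barycenters in the larger
CAT$(\kappa)$-balls of \cite{Yo,BBS}, where the squared distance is not convex.

\section{Alexandrov spaces and convex functions}\label{S:Alex}

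Throughout, $(X,d)$ is a complete separable geodesic space, and $x\#_ty$,
$t\in[0,1]$, denotes a minimal geodesic from $x$ to $y$. Curvature bounds are
understood in the sense of global triangle comparison with the model plane of
curvature $\kappa$; see \cite{AKP,BH}. A space with curvature bounded above by
$\kappa$ is called CAT$(\kappa)$. We say that $X$ is \emph{small} if it is
CAT$(0)$, of any diameter, or if it is CAT$(\kappa)$ with $\kappa>0$ and
$\diam X<\pi/(2\sqrt\kappa)$. Minimal geodesics in a small space are unique.

A set is \emph{convex} if it contains all minimal geodesics between its points.
A function $\varphi:X\to(-\infty,\infty]$ is \emph{$K$-convex} if
\[
\varphi(x\#_ty)\le(1-t)\varphi(x)+t\varphi(y)-\frac K2t(1-t)d(x,y)^2
\]
along all minimal geodesics. We mostly use the midpoint form
\begin{equation}\label{eq:mid}
2\varphi(x\#_{1/2}y)+\frac K4d(x,y)^2\le\varphi(x)+\varphi(y).
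\end{equation}
By \eqref{eq:mid} and completeness, a lower semi-continuous $K$-convex function
with $K>0$ and finite infimum has a unique minimizer.

The next lemma collects standard comparison estimates. Part (3) is a form of
the commutativity used in \cite{OP2}.

\begin{lemma}\label{L:small}
If $X$ is small, then there is $c_0>0$ such that, for all points of $X$,
\begin{enumerate}
\item $d(x\#_{1/2}y,x'\#_{1/2}y')\le d(x,x')+d(y,y')$;
\item $d(x,\cdot)^2$ is $2c_0$-convex;
\item $\displaystyle\limsup_{t\downarrow0}\frac{d(x,z\#_ty)^2-d(x,z)^2}{t}
\le d(x,y)^2-d(y,z)^2-c_0d(x,z)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the CAT$(0)$ case these follow from Euclidean comparison, with $c_0=1$.
Otherwise we rescale so that $\kappa=1$, and we may assume
$0<D:=\diam X<\pi/2$. Put $c_0:=D\cot D$. In the unit sphere, a ball of radius
$D$ is convex, and the squared distance from its center is $2c_0$-convex on it.
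The map sending a point of the ball to its midpoint with the center is
$1$-Lipschitz, since its differential at radius $r$ has singular values $1/2$
and $\sin(r/2)/\sin r\le1$. Comparison gives (2), and gives (1) when applied
twice.

For (3) we may assume $x,y\ne z$. Let $\triangle\tilde x\tilde y\tilde z$ be a
comparison triangle, with angle $\theta$ at $\tilde z$. The left side of (3) is
at most $-2d(x,z)d(y,z)\cos\theta$. This number is also the derivative at $s=0$
of the squared distance from $\tilde y$ to $\tilde z\#_s\tilde x$. By
$2c_0$-convexity it is at most the right side of (3).
\end{proof}

The following lemma will take the place of a constraint qualification.

\begin{lemma}\label{L:decouple}
Let $X$ be small and $C\subset X$ be closed and convex. For $0\le i<n$, let
$\varphi_i:C\to(-\infty,\infty]$ be lower semi-continuous, bounded below and
$K_i$-convex with $K_i\ge0$. Assume $\sum_iK_i>0$ and
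$\sum_i\varphi_i\not\equiv\infty$, and put
\[
m(\delta):=\inf\Big\{\sum_i\varphi_i(z_i):z_i\in C,\
\max_{i,i'}d(z_i,z_{i'})\le\delta\Big\}.
\]
Then $\lim_{\delta\downarrow0}m(\delta)=\inf_C\sum_i\varphi_i$.
\end{lemma}

\begin{proof}
The monotone limit $m_0:=\lim_{\delta\downarrow0}m(\delta)$ is finite and at
most $\inf_C\sum_i\varphi_i$. Choose tuples $(z_i^j)_i$ of diameter at most
$1/j$ with $\sum_i\varphi_i(z_i^j)\le m_0+1/j$. By Lemma~\ref{L:small}(1), the
tuple $(z_i^j\#_{1/2}z_i^l)_i$ has diameter at most $1/j+1/l$. Hence
\eqref{eq:mid} gives
\[
\sum_i\frac{K_i}4d(z_i^j,z_i^l)^2
\le2m_0+\frac1j+\frac1l-2m\Big(\frac1j+\frac1l\Big)\longrightarrow0
\]
as $j,l\to\infty$. Thus $(z_i^j)_j$ is a Cauchy sequence for at least one $i$.
Since the diameters tend to $0$, all $n$ sequences converge to the same point
$z\in C$. Lower semi-continuity yields $\sum_i\varphi_i(z)\le m_0$.
\end{proof}

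\section{Resolvent maps}\label{S:J}

We consider three kinds of descent steps, all denoted by $J_\lambda^\varphi$.

First let $X$ be small. Let $\varphi\not\equiv\infty$ be convex, lower
semi-continuous and bounded below by a multiple of $-(1+d(o,\cdot))$ for some
$o\in X$. By Lemma~\ref{L:small}(2), the resolvent \eqref{eq:prox} is well
defined. The next estimate is \cite[Lemma~4.6(I)]{OP1} with the term
$c_0d(x,z)^2$ retained. This term will control the length of the steps when
$\varphi$ is not Lipschitz.

\begin{lemma}\label{L:prox}
For $x,y\in X$ and $z:=J_\lambda^\varphi(x)$, we have
\begin{equation}\label{eq:stepI}
d(z,y)^2+c_0d(x,z)^2\le d(x,y)^2-2\lambda[\varphi(z)-\varphi(y)].
\end{equation}
\end{lemma}

\begin{proof}
Assume $\varphi(y)<\infty$. The minimality of $z$ and the convexity of
$\varphi$ give
\[
0\le2\lambda t[\varphi(y)-\varphi(z)]+d(x,z\#_ty)^2-d(x,z)^2.
\]
Divide by $t$, let $t\downarrow0$ and use Lemma~\ref{L:small}(3).
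\end{proof}

For the second kind of step we quote the existence of gradient flows. See
\cite[Theorem~1.7]{Ly} and \cite[Chapter~16]{AKP} for the construction, and
\cite[\S3]{MS} for the formulation as an evolution variational inequality.

\begin{theorem}[Gradient flows]\label{T:flow}
Let $X$ have curvature bounded above or below, and let $\varphi:X\to\R$ be
convex and Lipschitz on bounded sets. For each $x\in X$ there is a unique
continuous curve $u:[0,\infty)\to X$ with $u(0)=x$ such that
\begin{equation}\label{eq:evi}
d(u(t),y)^2\le d(u(s),y)^2-2(t-s)[\varphi(u(t))-\varphi(y)]
\end{equation}
for all $y\in X$ and $0\le s\le t$.
\end{theorem}

In this situation we put $J_\lambda^\varphi(x):=u(\lambda)$. Then
\eqref{eq:stepI} holds with $c_0=0$. Taking $y=x$ in it, we see that
\begin{equation}\label{eq:stepII}
d(x,J_\lambda^\varphi(x))\le2\lambda L
\end{equation}
whenever $\varphi$ is $L$-Lipschitz on a set containing $x$ and
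$J_\lambda^\varphi(x)$.

Finally, let $\varphi$ be convex and $L$-Lipschitz on $X$. An \emph{explicit
step} with constant $A\ge0$ is any point $z=J_\lambda^\varphi(x)$ such that, for
all $y\in X$,
\begin{equation}\label{eq:stepIII}
d(x,z)\le\lambda L,\qquad
d(z,y)^2\le d(x,y)^2-2\lambda[\varphi(x)-\varphi(y)]+A\lambda^2L^2.
\end{equation}
The gradient exponential step of \cite{OP1} has these properties as long as it
remains in the convex set on which the problem is posed
\cite[\S4, Lemma~4.6(II)]{OP1}. That set then plays the role of $X$.

\section{Random convex functions}\label{S:random}

All probability spaces are complete. We use two standard facts
\cite[Theorems~III.22 and III.23]{CV}. If $Y$ is a Polish space, then the
infimum over $Y$ of a jointly measurable function on $\Omega\times Y$ is
measurable. Moreover, a measurable subset of $\Omega\times Y$ with nonempty
sections has a measurable selection.

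\begin{definition}[Random convex functions]\label{D:random}
Let $(\Xi,\mu)$ be a probability space. A jointly measurable function
$(\xi,x)\mapsto f_\xi(x)\in(-\infty,\infty]$ on $\Xi\times X$ is
\emph{admissible} if the following hold.
\begin{enumerate}
\item Each $f_\xi$ is lower semi-continuous and $K(\xi)$-convex, where $K\ge0$
is measurable and $\mu(K>0)>0$.
\item $f_\xi(x)\ge-b(\xi)(1+d(o,x))$ for some $o\in X$ and some nonnegative
$b\in L^1(\mu)$.
\item $g(x):=\int f_\xi(x)\,d\mu(\xi)$ is finite at some point.
\end{enumerate}
\end{definition}

Decreasing $K$, we may assume $K\le1$, and we put $\bar K:=\int K\,d\mu>0$. The
function $g$ is $\bar K$-convex, and it is lower semi-continuous by Fatou's
lemma. It is bounded below by (2), (3) and \eqref{eq:mid}. Hence it has a
unique minimizer $x_*$. We discard the null set on which $f_\xi(x_*)=\infty$.
The function $\alpha$ in \eqref{eq:alpha} is measurable, and it is integrable
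because
\[
0\le\alpha(\xi)\le|f_\xi(x_*)|+b(\xi)(1+d(o,x_*)).
\]

\begin{definition}[Stochastic discrete-time flow]\label{D:flow}
Let $f$ be admissible. Let $(\xi_k)_{k\ge0}$ be a stationary ergodic sequence
in $\Xi$ with marginal law $\mu$, and let $\lambda_k>0$ satisfy $\lambda_k\to0$
and $\sum_k\lambda_k=\infty$. Given $S_0\in X$, define $S_k$ by
\eqref{eq:iter} in one of the following settings.
\begin{enumerate}
\item[(I)] $X$ is small and $J$ is the resolvent \eqref{eq:prox}.
\item[(II)] $X$ has curvature bounded above or below, each $f_\xi$ is
real-valued and Lipschitz on bounded sets, and $J$ is given by the gradient
flow.
\item[(III)] Each $f_\xi$ is $L(\xi)$-Lipschitz on $X$ with $L\in L^1(\mu)$, and
$J$ is an explicit step with a fixed constant $A$. In this setting $\alpha$
stands for $L$, and we assume that $S_k$ is $\cF_k$-measurable.
\end{enumerate}
Here $\cF_k$ is generated by $\xi_0,\dots,\xi_{k-1}$ and the null sets.
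\end{definition}

In (I) and (II), the $\cF_k$-measurability of $S_k$ follows by induction from
the two facts above. In (I), $S_{k+1}$ is the unique minimizer of a jointly
measurable function. In (II), the gradient curve from $S_k$ is the unique
element of the Polish space $C([0,\infty),X)$ that starts at $S_k$ and
satisfies \eqref{eq:evi} for rational $s,t$ and for $y$ in a countable dense
set.

Subtracting the constant $f_\xi(x_*)$ from $f_\xi$ changes neither the steps
nor $\alpha$. In all proofs up to the end of Section~\ref{S:LLN} we therefore
normalize so that
\begin{equation}\label{eq:norm}
f_\xi(x_*)=0,\qquad g\ge0,\qquad f_\xi(x)\ge-\alpha(\xi)(1+d(x,x_*)).
\end{equation}
We write $f_k,K_k,\alpha_k$ for $f_{\xi_k},K(\xi_k),\alpha(\xi_k)$, and we put
$\bar\alpha:=\int\alpha\,d\mu$.

\begin{lemma}\label{L:growth}
With $r:=d(x,x_*)$, we have
\begin{equation}\label{eq:growth}
f_\xi(x)\ge\frac{K(\xi)}4r^2-\alpha(\xi)(2+r).
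\end{equation}
In each of {\rm(I)--(III)}, every bounded set lies in a bounded closed convex
set. In {\rm(III)}, $X$ itself is bounded.
\end{lemma}

\begin{proof}
Apply \eqref{eq:mid} to $x$ and $x_*$, and use \eqref{eq:norm} at the midpoint.
This gives \eqref{eq:growth}. In (I), either balls are convex or $X$ is
bounded. In the other settings, fix $\xi$ with $K(\xi)>0$. The sublevel sets of
$f_\xi$ are closed and convex, they are bounded by \eqref{eq:growth}, and each
bounded set lies in one of them. In (III), \eqref{eq:mid} gives
$\diam X\le4L(\xi)/K(\xi)$.
\end{proof}

\section{Minimal values of ergodic sums}\label{S:min}

Fix a bounded closed convex set $C\ni x_*$. Put $\Delta:=\diam C$ and
$\beta:=(1+\Delta)\alpha$, so that $f_\xi\ge-\beta(\xi)$ on $C$. For $M\ge1$ and
$x\in C$, define
\[
f_\xi^M(x):=\inf_{z\in C}\{f_\xi(z)+Md(x,z)\}.
\]
This function is $M$-Lipschitz in $x$ and jointly measurable, with values in
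$[-\beta(\xi),M\Delta]$. By lower semi-continuity it increases to $f_\xi(x)$ as
$M\to\infty$. We also set
\[
\Phi_n^k:=\sum_{i=k}^{k+n-1}f_i,\qquad
m_n^k:=\inf_C\Phi_n^k,\qquad K_n^k:=\sum_{i=k}^{k+n-1}K_i,
\]
and $\beta_i:=\beta(\xi_i)$. Note that $-\sum_{i<n}\beta_i\le m_n^0\le0$.

Ergodic averages of random lower semi-continuous functions are known to
epi-converge \cite{KW}, but without compactness this does not control their
minimal values. We use the defect of additivity of $\E m_n^0$ to compare
minimizers on different scales, a device familiar from stochastic
homogenization \cite{AS}.

\begin{proposition}\label{P:min}
Let $X$ be any complete separable geodesic space, $f$ be admissible and
normalized by \eqref{eq:norm}, and $(\xi_k)$ be stationary and ergodic. Then
$a_n:=\E m_n^0/n\to0$.
\end{proposition}

\begin{proof}
The sequence $na_n$ is superadditive, so $a_n\to a:=\sup_na_n\le0$. For each
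$n$, choose $z_n^k\in C$ with $\Phi_n^k(z_n^k)\le m_n^k+1$, using the same
measurable function of $(\xi_k,\dots,\xi_{k+n-1})$ for all $k$. Then
$(z_n^k)_k$ is stationary and ergodic. Write $z_n:=z_n^0$. We shall show that
$z_n$ converges in mean to a deterministic point.

By \eqref{eq:mid}, for every $x\in C$,
\begin{equation}\label{eq:quad}
\frac{K_n^k}4d(x,z_n^k)^2\le\Phi_n^k(x)-m_n^k+1.
\end{equation}
Let $N\ge n$ and $N':=N-n+1$. We have
$\sum_{k<N'}\Phi_n^k=\sum_{i<N}\nu_if_i$, where $1\le\nu_i\le n$ and
$\sum_i(n-\nu_i)=n(n-1)$. Therefore
\[
\sum_{k<N'}\Phi_n^k(z_N)\le n(m_N^0+1)+\sum_{i<N}(n-\nu_i)\beta_i.
\]
Sum \eqref{eq:quad} with $x=z_N$ over $k<N'$, take expectations and divide by
$nN'$. This gives
\[
\limsup_{N\to\infty}\frac1{N'}\sum_{k<N'}
\E\Big[\frac{K_n^k}nd(z_N,z_n^k)^2\Big]\le4\Big(a-a_n+\frac1n\Big).
\]
We replace $K_n^k/n$ by $\bar K$ and use the Cauchy--Schwarz inequality to get
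\begin{equation}\label{eq:close}
\limsup_{N\to\infty}\frac1{N'}\sum_{k<N'}\E\,d(z_N,z_n^k)\le\eps_n,
\end{equation}
where
\[
\bar K\eps_n^2:=4\Big(a-a_n+\frac1n\Big)
+\Delta^2\,\E\Big|\frac{K_n^0}n-\bar K\Big|.
\]
The ergodic theorem shows that $\eps_n\to0$.

Put $\psi_n(x):=\E\,d(x,z_n)$. For fixed $n$, we claim that
\begin{equation}\label{eq:unif}
\lim_{N\to\infty}\E\sup_{x\in C}
\Big|\frac1{N'}\sum_{k<N'}d(x,z_n^k)-\psi_n(x)\Big|=0.
\end{equation}
Indeed, given $\delta>0$, separability and boundedness provide a Borel map
$\pi:C\to C$ with finite range such that $\E\,d(z_n,\pi(z_n))<\delta$.
Replacing each $z_n^k$ by $\pi(z_n^k)$, also in $\psi_n$, changes the
expectation in \eqref{eq:unif} by at most $2\delta$. After this replacement,
the supremum is at most $\Delta$ times the $\ell^1$-distance between the
empirical frequencies of the finitely many values and their probabilities.
That distance tends to $0$ in mean by the ergodic theorem, which proves the
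claim.

Let $\rho(n,N):=\E\psi_n(z_N)$ be the mean distance between independent copies
of $z_n$ and $z_N$. By \eqref{eq:close} and \eqref{eq:unif}, we have
$\limsup_N\rho(n,N)\le\eps_n$. Since $\rho(n,l)\le\rho(n,N)+\rho(l,N)$, it
follows that
\[
\rho(n,l)\le\eps_n+\eps_l
\]
for all $n$ and $l$, including $n=l$. Choose $p_n\in C$ with
$\psi_n(p_n)\le\rho(n,n)\le2\eps_n$. Then
\[
d(p_n,p_l)\le\psi_n(p_n)+\rho(n,l)+\psi_l(p_l)\le3(\eps_n+\eps_l).
\]
Hence $p_n$ converges to some $p\in C$, and $\psi_n(p)\to0$.

Finally, $f_i(z_n)\ge f_i^M(p)-Md(p,z_n)$ for each $i<n$, so
\[
a_n+\frac1n\ge\int f_\xi^M(p)\,d\mu(\xi)-M\psi_n(p).
\]
Letting $n\to\infty$ and then $M\to\infty$, we obtain $a\ge g(p)\ge0$.
\end{proof}

Now put $c:=\bar K/4$ and
\[
H_\xi^M(x):=f_\xi^M(x)-c\,d(x,x_*)^2,\qquad
U_{n,M}:=\frac1n\inf_{x\in C}\sum_{i<n}H_{\xi_i}^M(x).
\]

\begin{proposition}\label{P:block}
In each of {\rm(I)--(III)} and for every $\eps>0$, there are $n$ and $M$ such
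that $\E U_{n,M}\ge-\eps$.
\end{proposition}

\begin{proof}
The variable $U_{n,M}$ is non-decreasing in $M$, and
\begin{equation}\label{eq:Ubound}
-\frac1n\sum_{i<n}\beta_i-c\Delta^2\le U_{n,M}\le0.
\end{equation}
We claim that, on the event $\{K_n^0>0\}$,
\begin{equation}\label{eq:Ulim}
\lim_{M\to\infty}U_{n,M}\ge\frac{2m_n^0}n
-\frac{\Delta^2}4\Big|\frac{K_n^0}n-\bar K\Big|.
\end{equation}
In (II) and (III), we have $f_i^M=f_i$ on $C$ for all $i<n$ once $M$ is large.
The claim then follows from the inequality
$\Phi_n^0(x)\ge2m_n^0+K_n^0d(x,x_*)^2/4$, which is a consequence of
\eqref{eq:mid}.

In (I), choose $x^M,y_i^M\in C$ with
\[
\sum_{i<n}\big[f_i(y_i^M)+Md(x^M,y_i^M)\big]-nc\,d(x^M,x_*)^2
\le nU_{n,M}+\frac1M.
\]
As the $f_i$ are bounded below on $C$, we have $d(x^M,y_i^M)\to0$. By
Lemma~\ref{L:small}(1), the midpoints $w_i^M:=y_i^M\#_{1/2}x_*$ form a tuple
whose diameter tends to $0$. Thus \eqref{eq:mid} and Lemma~\ref{L:decouple}
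give
\begin{align*}
\sum_{i<n}f_i(y_i^M)
&\ge2\sum_{i<n}f_i(w_i^M)+\sum_{i<n}\frac{K_i}4d(y_i^M,x_*)^2\\
&\ge2m_n^0+\frac{K_n^0}4d(x^M,x_*)^2-o(1)
\end{align*}
as $M\to\infty$. This proves \eqref{eq:Ulim}.

The right side of \eqref{eq:Ulim} is nonpositive. Using \eqref{eq:Ubound} on
$\{K_n^0=0\}$ and monotone convergence, we find
\[
\lim_{M\to\infty}\E U_{n,M}\ge2a_n
-\frac{\Delta^2}4\E\Big|\frac{K_n^0}n-\bar K\Big|
-\frac1n\sum_{i<n}\E\big[(\beta_i+c\Delta^2)\one_{\{K_n^0=0\}}\big].
\]
The first two terms tend to $0$ as $n\to\infty$, by Proposition~\ref{P:min} and
the ergodic theorem. So does the last, because $\Prob(K_n^0=0)\to0$ and the
$\beta_i$ are uniformly integrable.
\end{proof}

\section{Law of large numbers}\label{S:LLN}

For $s>0$, let $\cN(s)$ be the number of indices $k$ with $\lambda_k\ge1/s$, and
put $\cN(0):=0$.

\begin{theorem}[Law of large numbers]\label{T:main}
Let $(S_k)$ be as in Definition~$\ref{D:flow}$, in any of the settings
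{\rm(I)--(III)}. Then $S_k\to x_*$ almost surely under each of the following
conditions.
\begin{enumerate}
\item[(a)] $(\lambda_k)$ is non-increasing and $\sup_kk\lambda_k<\infty$.
\item[(b)] The $\xi_k$ are independent and, for some $p\in[1,\infty)$, we have
$\alpha\in L^p(\mu)$ and $\sup_{s\ge1}\cN(s)/s^p<\infty$.
\item[(c)] The $\xi_k$ are independent, $\alpha\in L^\infty(\mu)$, and
$\sum_ke^{-t/\lambda_k}<\infty$ for every $t>0$.
\end{enumerate}
In case {\rm(a)} the exceptional null set does not depend on $S_0$. Moreover,
\begin{enumerate}
\item[(d)] if the $\xi_k$ are independent, then $S_k\to x_*$ in probability,
with no further condition.
\end{enumerate}
\end{theorem}

The condition on the steps in (b) holds whenever $\sum_k\lambda_k^p<\infty$.
For non-increasing steps, the conditions in (b) and (c) are equivalent to
$\lambda_k=O(k^{-1/p})$ and $\lambda_k\log k\to0$, respectively.

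Before the proof we fix some notation and establish the scalar estimates. For a
set of indices $I$, put $\lambda(I):=\sum_{k\in I}\lambda_k$. Let $T_0:=0$, and
let $T_{j+1}$ be the least integer for which the \emph{window}
$W_j:=\{T_j,\dots,T_{j+1}-1\}$ has $\lambda(W_j)\ge1$. Then
$\Lambda_j:=\max_{k\in W_j}\lambda_k\to0$. We consider only $j$ so large that
$\Lambda_j\le1$, and hence $\lambda(W_j)\le2$.

The symbol $o_j$ denotes a nonnegative random variable, possibly different at
each occurrence, that tends to $0$ as $j\to\infty$. The convergence is almost
sure in cases (a)--(c) and in probability in case (d). A sequence $(Z_k)$ is
\emph{negligible} if
\[
\max_I\Big|\sum_{k\in I}Z_k\Big|\le o_j,
\]
where $I$ runs over all intervals contained in $W_j$.

\begin{lemma}\label{L:scalar}
\begin{enumerate}
\item In case {\rm(a)}, the sequence $\lambda_k(h_k-\E h_0)$ is negligible for
every integrable stationary ergodic sequence $(h_k)$.
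\item In cases {\rm(b)--(d)}, the sequence $\lambda_kY_k$ is negligible for every
uniformly bounded martingale difference sequence $(Y_k)$.
\item In all cases, the sequence $\lambda_k(h(\xi_k)-\int h\,d\mu)$ is negligible
if $h$ is a linear combination of $\alpha$ and a bounded measurable function.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $\E h_0=0$ and put $\sigma_k:=\sum_{i<k}h_i$. Summation by parts
gives
\begin{equation}\label{eq:abel}
\sum_{k=u}^{v-1}\lambda_kh_k=\lambda_{v-1}\sigma_v-\lambda_u\sigma_u
+\sum_{k=u+1}^{v-1}(\lambda_{k-1}-\lambda_k)\sigma_k.
\end{equation}
If $|\sigma_k|\le\delta k$ for all $k\ge u$, then the modulus of the right side
is at most $\delta(2u\lambda_u+\sum_{k=u}^{v-1}\lambda_k)$. Birkhoff's theorem
now proves (1), and hence (3) in case (a).

(2) Assume $|Y_k|\le1$. Since $\sum_{W_j}\lambda_k^2\le2\Lambda_j$, the maximal
Azuma--Hoeffding inequality gives
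\[
\Prob\Big(\max_{T_j<v\le T_{j+1}}\Big|\sum_{k=T_j}^{v-1}\lambda_kY_k\Big|>t\Big)
\le2e^{-t^2/(4\Lambda_j)}.
\]
The bound tends to $0$, and it is summable in case (c). In case (b), a dyadic
decomposition shows that, for each $q>p$,
\begin{equation}\label{eq:dyadic}
\sum_k\lambda_k^q<\infty,\qquad
\sum_{k:\,\lambda_k\le1/s}\lambda_k^q\le C_qs^{p-q}\quad(s\ge1).
\end{equation}
Thus the bound is summable in that case too, and the Borel--Cantelli lemma
completes the proof of (2).

(3) By (2), it remains to treat $h=\alpha$ in cases (b) and (d). In case (d) we
truncate at a fixed level $R$. The expectation of
$\sum_{W_j}\lambda_k\alpha_k\one_{\{\alpha_k>R\}}$ is at most
$2\int_{\{\alpha>R\}}\alpha\,d\mu$, which is small for large $R$.

In case (b), put $\alpha_k':=\alpha_k\one_{\{\lambda_k\alpha_k\le1\}}$. We have
\[
\sum_k\Prob(\alpha_k'\ne\alpha_k)\le\int\cN(\alpha)\,d\mu<\infty,
\qquad\E\alpha_k'\to\bar\alpha.
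\]
So it suffices to show that $Z_k:=\lambda_k(\alpha_k'-\E\alpha_k')$ is
negligible. By \eqref{eq:dyadic}, for $q>p$,
\[
\sum_k\E|Z_k|^q\le2^q\int\alpha^q\sum_{k:\,\lambda_k\alpha\le1}\lambda_k^q\,d\mu
<\infty.
\]
If $p<2$, take $q=2$ to see that $\sum_kZ_k$ converges almost surely. If
$p\ge2$, take $q>2p$. The inequalities of Doob and Rosenthal give
\[
\E\max_{T_j<v\le T_{j+1}}\Big|\sum_{k=T_j}^{v-1}Z_k\Big|^q
\le C_q'\Big[\big(2\Lambda_j\|\alpha\|_2^2\big)^{q/2}
+\sum_{k\in W_j}\E|Z_k|^q\Big].
\]
The right side is summable in $j$ by \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
Decreasing $K$ once more, we assume $\lambda_kK\le1$ for all $k$. Put
$r_k:=d(S_k,x_*)$ and $\delta_k:=d(S_k,S_{k+1})$. The estimates of
Section~\ref{S:J} with $y=x_*$ give
\begin{equation}\label{eq:basic}
r_{k+1}^2+c_0\delta_k^2\le r_k^2-2\lambda_kf_k(S_{k+1})+e_k.
\end{equation}
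Here $c_0>0$ and $e_k=0$ in (I), $c_0=e_k=0$ in (II), and $c_0=0$,
$e_k=(A+2)\lambda_k^2\alpha_k^2$ in (III). Lemma~\ref{L:scalar}(3), applied to
whole windows and to single indices, shows that
\begin{equation}\label{eq:errors}
\sum_{k\in W_j}\lambda_k\alpha_k\le2\bar\alpha+o_j,\qquad
\max_{k\in W_j}\lambda_k\alpha_k\le o_j,\qquad
\sum_{k\in W_j}e_k\le o_j.
\end{equation}

\emph{Step 1: Boundedness.}
Let $R_j:=\max\{r_k:T_j\le k\le T_{j+1}\}$. We claim that $\sup_jR_j<\infty$
almost surely in cases (a)--(c), and that $\sup_j\E R_j<\infty$ in case (d). In
(III) this is clear from Lemma~\ref{L:growth}. In (I) and (II),
\eqref{eq:basic} and \eqref{eq:growth} yield
\[
q_k^2r_{k+1}^2\le r_k^2+2\lambda_k\alpha_k(2+r_{k+1}),\qquad
q_k:=\Big(1+\frac{\lambda_kK_k}2\Big)^{1/2}.
\]
If $r_{k+1}>1$, the last term of the inequality is at most
$6\lambda_k\alpha_kq_kr_{k+1}$, and so
$q_kr_{k+1}\le r_k+6\lambda_k\alpha_k$. Since $q_k\ge e^{\lambda_kK_k/8}$, the
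numbers $s_k:=\max\{r_k-1,0\}$ always satisfy
\begin{equation}\label{eq:linear}
s_{k+1}\le e^{-\lambda_kK_k/8}s_k+6\lambda_k\alpha_k.
\end{equation}
In particular $R_j\le1+s_{T_j}+6\sum_{W_j}\lambda_k\alpha_k$. In cases (a)--(c),
Lemma~\ref{L:scalar}(3) and \eqref{eq:linear} give
\[
s_{T_{j+1}}\le e^{-(\bar K-o_j)/8}s_{T_j}+12\bar\alpha+o_j,
\]
so $(s_{T_j})$ is almost surely bounded. In case (d), independence gives
\[
\E s_{k+1}\le\Big(1-\frac{\lambda_k\bar K}{16}\Big)\E s_k+6\lambda_k\bar\alpha,
\]
so $\E s_k\le\max\{s_0,96\bar\alpha/\bar K\}$. The claim follows.

\emph{Step 2: Slow variation.}
Fix a bounded closed convex set $C\ni x_*$ and use the notation of
Section~\ref{S:min}. Let $\Omega_j$ be the event that $S_k\in C$ for all
$T_j\le k\le T_{j+1}$. We claim that
\begin{equation}\label{eq:slow}
\sum_{k\in W_j}\lambda_k\delta_k\le o_j\qquad\text{on }\Omega_j.
\end{equation}
In (I), summing \eqref{eq:basic} gives
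$c_0\sum_{W_j}\delta_k^2\le\Delta^2+2\sum_{W_j}\lambda_k\beta_k$. Then
\eqref{eq:slow} follows from \eqref{eq:errors}, the bound
$\sum_{W_j}\lambda_k^2\le2\Lambda_j$ and the Cauchy--Schwarz inequality.

In (II), let $L_C(\xi)<\infty$ be the Lipschitz constant of $f_\xi$ on $C$. It
is measurable by separability. Given $\tau>0$, \eqref{eq:stepII} shows that
$\delta_k\le\min\{\Delta,2\tau L_C(\xi_k)\}$ on $\Omega_j$ for $k\in W_j$ and
large $j$. By Lemma~\ref{L:scalar}(3), the sum in \eqref{eq:slow} is at most
\[
2\int\min\{\Delta,2\tau L_C\}\,d\mu+o_j,
\]
and the integral tends to $0$ with $\tau$. In (III), use
$\delta_k\le\lambda_k\alpha_k$ and \eqref{eq:errors}.

\emph{Step 3: Averaging along the flow.}
Fix $\eps>0$, take $n$ and $M$ from Proposition~\ref{P:block}, and write
$H:=H^M$. Each $H_\xi$ is $M'$-Lipschitz on $C$ with $M':=M+2c\Delta$, and
$|H_\xi|\le B(1+\alpha(\xi))$ on $C$ for a constant $B$. We claim that, on
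$\Omega_j$ and simultaneously for all intervals $I\subset W_j$,
\begin{equation}\label{eq:avg}
\sum_{k\in I}\lambda_kH_{\xi_k}(S_k)\ge-6\eps-o_j.
\end{equation}

Consider first case (a). Put $P_k:=H_{\xi_k}(S_k)+B(1+\alpha_k)\ge0$ for
$k\in W_j$. For $l\ge n-1$, put
\[
V_l:=\frac1n\inf_{x\in C}\sum_{i=l-n+1}^l\big[H_{\xi_i}(x)+B(1+\alpha_i)\big].
\]
The sequence $(V_l)$ is nonnegative, integrable, stationary and ergodic, with
mean $\bar V\ge-\eps+B(1+\bar\alpha)$. Let $I'$ be the set of $l\in I$ with
$l-n+1\in I$. For $l\in I'$, comparing each $S_i$ with $S_l$ gives
\[
\frac1n\sum_{i=l-n+1}^lP_i\ge V_l-M'\sum_{i=l-n+1}^l\delta_i.
\]
Multiply by $\lambda_l$ and sum over $l\in I'$. Each index $i$ occurs for at most
$n$ values of $l$, and $\lambda_l\le\lambda_i$ for these values. Since
$P_i\ge0$, we obtain
\[
\sum_{i\in I}\lambda_iP_i
\ge\sum_{l\in I'}\lambda_lV_l-nM'\sum_{i\in I}\lambda_i\delta_i
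\ge\lambda(I)\bar V-o_j.
\]
The last inequality uses Lemma~\ref{L:scalar}(1), \eqref{eq:slow} and
$\lambda(I\setminus I')\le n\Lambda_j$. Subtracting
\[
B\sum_{i\in I}\lambda_i(1+\alpha_i)\le\lambda(I)B(1+\bar\alpha)+o_j
\]
proves \eqref{eq:avg} in case (a).

In cases (b)--(d), we note that
$\int H_\xi(x)\,d\mu(\xi)\ge\E U_{n,M}\ge-\eps$ for every $x\in C$. Choose $R$
with $B\int_{\{\alpha>R\}}(1+\alpha)\,d\mu\le\eps$, and put
\[
\hat H_\xi:=H_\xi\one_{\{\alpha(\xi)\le R\}},\qquad
\hat h(x):=\int\hat H_\xi(x)\,d\mu(\xi)\ge-2\eps.
\]
Let $Y_k:=\hat H_{\xi_k}(S_k)-\hat h(S_k)$ if $S_k\in C$, and $Y_k:=0$
otherwise. As $S_k$ is $\cF_k$-measurable, the $Y_k$ are uniformly bounded
martingale differences. For $S_k\in C$ we have
\[
H_{\xi_k}(S_k)\ge-2\eps+Y_k-B(1+\alpha_k)\one_{\{\alpha_k>R\}}.
\]
Parts (2) and (3) of Lemma~\ref{L:scalar} now give \eqref{eq:avg}.

\emph{Step 4: Contraction.}
On $\Omega_j$, the definition of $f^M$ gives, for $k\in W_j$,
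\[
f_k(S_{k+1})\ge f_k^M(S_k)-M\delta_k=H_{\xi_k}(S_k)+cr_k^2-M\delta_k.
\]
Insert this in \eqref{eq:basic} and sum. By \eqref{eq:errors}, \eqref{eq:slow}
and \eqref{eq:avg}, the nonnegative variable
\[
\eta_j:=\one_{\Omega_j}\max_{T_j\le u\le v\le T_{j+1}}
\Big(r_v^2+2c\sum_{k=u}^{v-1}\lambda_kr_k^2-r_u^2\Big)
\]
is at most $12\eps+o_j$. Since $\eps$ is arbitrary, $\eta_j\to0$, almost surely
in cases (a)--(c) and in probability in case (d). On $\Omega_j$ we have
$r_k^2\ge r_{T_{j+1}}^2-\eta_j$ for all $k\in W_j$. As $\lambda(W_j)\ge1$, it
follows that
\begin{equation}\label{eq:contract}
r_{T_{j+1}}^2\le\frac{r_{T_j}^2}{1+2c}+\eta_j,\qquad
R_j^2\le r_{T_j}^2+\eta_j\qquad\text{on }\Omega_j.
\end{equation}

In cases (a)--(c), apply this to countably many sets $C$ such that every ball
lies in one of them (Lemma~\ref{L:growth}). By Step~1, almost surely the whole
sequence $(S_k)$ lies in one of these sets. Then \eqref{eq:contract} gives
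$r_{T_j}\to0$ and $R_j\to0$. In case (a), all the bounds $o_j$ above can be
chosen to depend only on $(\xi_k)$, $C$ and $\eps$. So the exceptional set does
not depend on $S_0$.

In case (d), let $\tau>0$ and let $m\ge1$ be an integer. By Step~1 there is
$R$, independent of $m$, with $\Prob(R_j>R)\le\tau$ for all $j$. We can also
choose $C$ so large that $\Prob(\Omega_j)\ge1-\tau/(m+1)$ for all $j$. By
\eqref{eq:contract}, with probability at least $1-2\tau$,
\[
R_j^2\le(1+2c)^{-m}R^2+\eta_{j-m}+\dots+\eta_j.
\]
Letting $j\to\infty$, then $m\to\infty$ and finally $\tau\to0$, we conclude
that $R_j\to0$ in probability.
\end{proof}

\section{Sharpness and inductive means}\label{S:sharp}

The conditions on the steps in Theorem~\ref{T:main} are already necessary on an
interval. Take $X=[-1,1]$ and $f_\xi(x)=x^2/2-\xi x$, where $\xi$ is a
symmetric integrable real random variable. Then $x_*=0$ and
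$\alpha(\xi)\le|\xi|$. In setting (I), $S_{k+1}$ is the point of $[-1,1]$
nearest to $(S_k+\lambda_k\xi_k)/(1+\lambda_k)$.

\begin{proposition}\label{P:sharp}
In this example, let the $\xi_k$ be independent, and let $\lambda_k\to0$ and
$\sum_k\lambda_k=\infty$.
\begin{enumerate}
\item If $p\in[1,\infty)$ and $\sup_{s\ge1}\cN(s)/s^p=\infty$, then there is a
symmetric law with $\E|\xi|^p<\infty$ for which $\Prob(S_k\to0)=0$.
\item If $(\lambda_k)$ is non-increasing, $\limsup_k\lambda_k\log k>0$, and
$\xi=\pm1$ with equal probabilities, then $\Prob(S_k\to0)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $1\le s_1<s_2<\cdots$ with $\cN(s_i)\ge2^is_i^p$. Let $|\xi|=s_i$ with
probability $1/\cN(s_i)$, and put the remaining mass at $0$. Then
$\E|\xi|^p\le1$, while
\[
\sum_k\Prob(\lambda_k|\xi_k|\ge1)=\E\,\cN(|\xi|)=\infty.
\]
By the second Borel--Cantelli lemma, almost surely $\lambda_k|\xi_k|\ge1$
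infinitely often. At such times
$|S_{k+1}|\ge(1-|S_k|)/(1+\lambda_k)$, which excludes $S_k\to0$.

(2) There are $\delta>0$ and infinitely many $N$ with
$\lambda_N\ge\delta/\log N$. For such $N$, put
$\ell:=\lfloor\frac12\log_2N\rfloor$. If $N$ is large, the interval $[N/2,N)$
contains at least $N/(3\ell)$ disjoint blocks of $\ell$ consecutive indices. On
each block, all $\xi_k$ equal $1$ with probability at least $N^{-1/2}$. So one
of the blocks has this property with probability tending to $1$, and almost
surely this happens for infinitely many $N$. If such a block starts at $u$, then
\[
1-S_{u+\ell}\le\Big(1+\frac\delta{\log N}\Big)^{-\ell}(1-S_u).
\]
The factor tends to $e^{-\delta/(2\log2)}<1$, which again excludes $S_k\to0$.
\end{proof}

Part (1) with $p=1$ also shows that the bound $\sup_kk\lambda_k<\infty$ in
case (a) cannot be relaxed.

\begin{remark}\label{R:correct}
In the arXiv text of \cite[Theorem~6.7]{OP1}, almost sure convergence is
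asserted for all steps with $\lambda_kK<1$, $\lambda_k\to0$ and
$\sum_k\lambda_k=\infty$. Proposition~\ref{P:sharp}(2) with
$\lambda_k=1/\log(k+3)$ is a counterexample to that formulation. The argument
given there proves convergence in mean square. This is contained in
Theorem~\ref{T:main}(d), since the domain in \cite{OP1} is necessarily bounded.
Theorem~\ref{T:main}(c) supplies the almost sure statement, under a condition
which is optimal for non-increasing steps.
\end{remark}

\begin{remark}\label{R:hundal}
Strong convexity of $f_\xi$ with positive probability cannot be replaced by
strong convexity of $g$. Hundal \cite{Hu} constructed a hyperplane and a closed
convex cone in $\ell^2$, meeting only at $0$, whose alternating projections do
not converge in norm. Let $f_\xi$ be the indicator function, with values $0$
and $\infty$, of one of the two sets chosen at random. Then $g$ is the
indicator function of $\{0\}$, which is $K$-convex for every $K$. Started at a
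term of Hundal's sequence that lies in one of the sets, $(S_k)$ almost surely
runs through the rest of that sequence with repetitions.

On the other hand, no compatibility between the constraints is needed. In
$\R^2$, sample from the indicator functions of two externally tangent closed
discs and the function $|x-y|^2/2$, where $y$ is not on the line through the
centers. No choice of subgradients at the point of tangency $x_*$ has mean zero,
but Theorem~\ref{T:main} applies with $\alpha$ bounded.
\end{remark}

\begin{remark}[Cyclic order]
Let $\Xi=\mathbb Z/n\mathbb Z$ with the uniform measure, and let
$\xi_k=\xi_0+k$. In the proof of case (a), the bound on $k\lambda_k$ enters only
through Lemma~\ref{L:scalar}(1). The sequences to which that lemma is applied
are now periodic. So the sums $\sigma_k$ in \eqref{eq:abel} are bounded, and the
bound on $k\lambda_k$ is unnecessary. Hence the cyclic iteration converges to
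$x_*$ for all non-increasing steps with $\lambda_k\to0$ and
$\sum_k\lambda_k=\infty$. In setting (I), this removes the Lipschitz assumption
from the convergence statement of \cite[Proposition~5.7]{OP1} for such steps,
provided that one summand is strongly convex.
\end{remark}

We end with the ergodic theorem asked for in \cite{Pi3}. For Hadamard spaces,
the independent case is due to Sturm \cite{St} and Yokota \cite{Yo}, and the
case of Kronecker systems to Antezana, Ghiglioni and Stojanoff \cite{AGS}.

\begin{corollary}[Ergodic theorem for inductive means]\label{C:mean}
Let $X$ be small, for instance a separable Hadamard space. Let $(Y_k)_{k\ge0}$
be a stationary ergodic sequence in $X$ with $\E\,d(o,Y_0)<\infty$. Define
$S_0:=Y_0$ and $S_{k+1}:=S_k\#_{1/(k+2)}Y_{k+1}$. Then, almost surely, $S_k$
converges to the barycenter
\[
\argmin_{x\in X}\E\big[d(x,Y_0)^2-d(o,Y_0)^2\big].
\]
\end{corollary}

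\begin{proof}
Put $f_y(x):=[d(x,y)^2-d(o,y)^2]/2$. This function is $c_0$-convex by
Lemma~\ref{L:small}(2). It vanishes at $o$ and satisfies
$f_y(x)\ge-d(o,y)d(o,x)$, so $f$ is admissible. Its resolvent is
$J_\lambda^{f_y}(x)=x\#_{\lambda/(1+\lambda)}y$. Apply Theorem~\ref{T:main}(a) in
setting (I), with $\xi_k=Y_{k+1}$ and $\lambda_k=1/(k+1)$. The random starting
point is allowed because the exceptional set does not depend on $S_0$.
\end{proof}

\end{document}
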